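\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{An Efficient Approximation Scheme for the Mixed and Windy Postman Problems on Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Mixed Postman Problem asks for a cheapest closed walk through all streets of a network in which some streets are one-way. The Windy Postman Problem is the generalization in which each street has a separate cost for each direction. Both are NP-hard on planar graphs. For the planar mixed problem, Frederickson obtained the approximation ratio $3/2$ in 1979.

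We give a deterministic algorithm for both problems on planar graphs with arbitrary nonnegative costs. It has ratio $1+\eps$, and its running time is $2^{O(\eps^{-4}\log(2/\eps))}$ times a fixed polynomial. It extends to every fixed orientable surface. The main tool is a proximity theorem: close to the average of a collection of tours, measured in face potentials, there is a single tour that costs little more than their average cost. We also show that the planar mixed problem is NP-hard with only two vertices of odd degree, which answers a question of van Bevern, Niedermeier, Sorge and Weller.
\end{abstract}

\section{Introduction}

In a postman problem, a vehicle has to drive along every street of a network and come back to where it started, at the least possible cost. The network is given as a graph with costs on the edges. In the \emph{mixed} problem, some edges may be used in one direction only. In the \emph{windy} problem, introduced by Minieka \cite{Minieka79}, the cost of an edge depends on the direction of travel.

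Edmonds and Johnson \cite{EJ73} gave polynomial algorithms for undirected graphs, for directed graphs, and for mixed graphs in which all degrees are even. Papadimitriou \cite{Papadimitriou76} proved that the mixed problem is NP-hard, already for planar graphs with unit costs. Frederickson \cite{Frederickson79} then found a $5/3$-approximation for mixed graphs and a $3/2$-approximation for planar mixed graphs. Win \cite{Win89} gave a $2$-approximation for the windy problem. Raghavachari and Veerasamy reached $3/2$ on general graphs for both problems \cite{RV99a,RV99b}. We know of no better published ratio, even in the plane.

Work on exact algorithms has concentrated on parameters. The mixed problem is fixed-parameter tractable (FPT) in the number of undirected edges \cite{BNSW15} and in the number of arcs \cite{GJS17}. With unit costs it is polynomial for every fixed treewidth \cite{FLW09}, but W[1]-hard in the pathwidth \cite{GJW15}. Van Bevern et al.\ \cite{BNSW15} asked whether it is FPT in the number of vertices of odd degree, and the question is repeated in \cite{GJS17,GJW15}.

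Street networks are close to planar, and the Traveling Salesman Problem has approximation schemes on undirected planar graphs \cite{AGKKW98,Klein08}. It is therefore natural to ask whether the planar mixed and windy problems have one as well. The usual approach is to solve pieces of the graph separately and to repair the solution along cheap boundaries. One-way streets get in the way of this. Solutions for neighboring pieces may disagree by many units of flow, and the boundary may be unable to carry the difference.

\paragraph*{Our Contributions}

We give an efficient polynomial-time approximation scheme for the mixed and windy problems on planar graphs (Theorem~\ref{thm:main}). That is, the ratio is $1+\eps$ and the degree of the polynomial does not depend on $\eps$. The algorithm is deterministic and makes no assumption on the degrees or on the size of the costs. It works on every fixed orientable surface. We complement it by proving that the planar mixed problem with unit costs is NP-hard when exactly two vertices have odd degree (Theorem~\ref{thm:hard}). Thus the question of van Bevern et al.\ has a negative answer unless $\mathrm{P}=\mathrm{NP}$.

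\section{Preliminaries}

Let $G=(V,E)$ be a connected graph with $m\ge 2$ edges. Parallel edges are allowed. Every edge $e$ has a reference direction and two nonnegative integer costs: $p_e$ for each forward traversal and $q_e$ for each backward traversal. A \emph{tour} is a closed walk that uses every edge at least once, and $\OPT$ is the least cost of a tour. We assume $0<\eps\le 1$.

\begin{problem}[Windy Postman Problem (WPP)]
Given $G$, $p$ and $q$, find a tour of minimum cost.
\end{problem}

\begin{problem}[Mixed Postman Problem (MPP)]
Given a strongly connected mixed graph with a nonnegative integer cost on every undirected edge and every arc, find a tour of minimum cost that uses arcs only in their own direction.
\end{problem}

An MPP instance whose costs add up to $\Gamma$ has a tour of cost at most $(m+1)\Gamma$: take each edge and arc once, and link them by $m$ paths. Give every arc the backward cost $2(m+1)\Gamma+1$. A $(1+\eps)$-approximate tour of the resulting WPP instance never uses an arc backward. It therefore suffices to approximate WPP.

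\subsection{Circulations}

A \emph{circulation} is a vector $x\in\R^E$ for which inflow equals outflow at every vertex. A negative value means flow against the reference direction. Define
\[
P(t)=\begin{cases}
0 & t\le -1,\\
1+t & -1\le t\le 0,\\
1 & 0\le t\le 1,\\
t & t\ge 1,
\end{cases}
\qquad
c_e(t)=p_eP(t)+q_eP(-t),
\qquad
c(x)=\sum_{e\in E}c_e(x_e).
\]
For a nonzero integer $t$ we have $c_e(t)=\max\{p_et,-q_et\}$, while $c_e(0)=p_e+q_e$. Between consecutive integers $c_e$ is affine. The following description of tours is standard.

\begin{lemma}\label{lem:circ}
$\OPT$ is the minimum of $c(x)$ over integral circulations, and it is attained by some $x^*$ with $\|x^*\|_\infty\le m$. From any rational circulation $y$ one can construct a tour of cost at most $c(y)$, in time polynomial in the input size and $\|y\|_\infty$.
\end{lemma}

\begin{proof}
A tour with net flow $x_e$ on $e$ uses $e$ at least $P(x_e)$ times forward and $P(-x_e)$ times backward. Conversely, for an integral circulation $x$ these multiplicities define a connected balanced digraph, and an Euler tour of it costs $c(x)$.

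Choose an optimal $x^*$ of least $\ell_1$ norm, and decompose it into unit cycles that follow the direction of the flow. Each cycle has an edge with $|x^*_e|=1$, since otherwise we could subtract the cycle without raising the cost. That edge is on no other cycle of the decomposition. So there are at most $m$ cycles, and $\|x^*\|_\infty\le m$.

Given $y$, the function $c$ is affine on the box $\lfloor y\rfloor\le x\le\lceil y\rceil$. A min-cost circulation algorithm finds an integral $x$ in this box with $c(x)\le c(y)$.
\end{proof}

The function $c_e$ need not be convex, because of its peak at $0$. It does have three weaker properties.

\begin{lemma}\label{lem:cost}
The following hold for every edge $e$.
\begin{enumerate}
\item[(a)] If $t$ lies between the reals $a$ and $b$, then $c_e(t)\le c_e(a)+c_e(b)$.
\item[(b)] There is a convex function $g_e$ with at most three affine pieces such that $g_e\le c_e\le 2g_e$.
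\item[(c)] If $a$ is an integer and $|\eta|\le\delta\le 1$, then $c_e((1+\delta)a+\eta)\le(1+2\delta)c_e(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $P$ is nonnegative and monotone. For (b), replace $P(t)$ in the definition of $c_e$ by $\max\{0,(1+t)/2,t\}$, which is convex and lies between $P/2$ and $P$. For (c), if $a\ge1$ then the argument lies in $[a,(1+2\delta)a]$, where $c_e(t)=p_et$. The case $a\le-1$ is symmetric. If $a=0$, then $c_e(\eta)\le p_e+q_e=c_e(0)$.
\end{proof}

\subsection{Face potentials}

Suppose $G$ is given with a cellular embedding in the orientable surface of genus $\gamma$. The planar case is $\gamma=0$. Let $F$ be the set of faces and $f=|F|\le m+1$. Write $\ell_e$ and $r_e$ for the faces to the left and right of $e$. The dual graph $D$ has vertex set $F$ and an edge $\ell_er_e$ for each $e\in E$. For any $h:F\to\R$, the vector $\nabla h$ with entries $h(\ell_e)-h(r_e)$ is a circulation, since it is a linear combination of face boundaries. This representation is classical for planar flows \cite{Hassin81,KNK93}. Put $N=m^2$.

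\begin{lemma}\label{lem:offset}
One can list $m^{O(\gamma)}$ integral circulations, in polynomial time each, so that $x^*=z+\nabla h$ for some listed $z$ and some $h:F\to\{-N,\dots,N\}$. If $\gamma=0$, the list consists of $z=0$ alone.
\end{lemma}

\begin{proof}
Let $J\subseteq E$ form a spanning tree of $D$. Set $h=0$ on one face and extend it so that $\nabla h=x^*$ on $J$. Then $\|h\|_\infty\le m^2$. The integral circulation $z=x^*-\nabla h$ vanishes on $J$ and has $\|z\|_\infty\le3m^2$. Every nonempty cut of $G$ contains a cycle of $D$, so $G-J$ is connected. By Euler's formula it has $|V|-1+2\gamma$ edges. Hence $z$ is determined by its values on the $2\gamma$ edges outside a spanning tree of $G-J$, and we list all possibilities.
\end{proof}

Until Section~\ref{sec:together} we fix one integral circulation $z$. A \emph{potential} on a set $S\subseteq F$ is a function $h:S\to\R$. An edge $e$ \emph{lies in} $S$ if $\ell_e,r_e\in S$. Its \emph{flow under $h$} is then $z_e+h(\ell_e)-h(r_e)$. The cost of $h$ is
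\[
c_S(h)=\sum_{e\text{ lies in }S}c_e\bigl(z_e+h(\ell_e)-h(r_e)\bigr).
\]
We use the same notation when $h$ is defined on a superset of $S$.

\begin{lemma}\label{lem:threshold}
For every potential $h$ on $S$ there is $\xi\in[0,1)$ with $c_S(\lfloor h+\xi\rfloor)\le c_S(h)$. If $h$ is rational, then $\xi$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Choose $\xi$ uniformly. An edge with flow $t$ under $h$ has flow $\lfloor t\rfloor$ or $\lceil t\rceil$ under $\lfloor h+\xi\rfloor$, with mean $t$. Its expected cost is therefore $c_e(t)$. There are at most $|S|+1$ different outcomes, and we can try them all.
\end{proof}

Fix a root face, and let $\rho(u)$ be the distance in $D$ from the root to $u$. We need the following known consequence of the work of Baker \cite{Baker94} and Eppstein \cite{Eppstein00}.

\begin{proposition}\label{prop:dp}
Let $S\subseteq F$ be such that $\rho(S)$ is contained in a set of $w$ consecutive integers. Suppose each face of $S$ has a list of at most $R\ge2$ allowed integer values, with a rational price for each value. A potential with allowed values that minimizes $c_S(h)$ plus the total price can be found in $R^{O((\gamma+1)w)}$ times polynomial time.
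\end{proposition}

\begin{proof}
Delete the later layers of $D$ and contract the earlier ones. The result has radius at most $w$ and genus at most $\gamma$, so its treewidth is $O((\gamma+1)w)$ \cite{Eppstein00}. It contains $D[S]$. A tree decomposition whose width is within a constant factor of the treewidth can be found in time singly exponential in the treewidth \cite{RS95}. Each term of the objective depends on one face or on two adjacent faces, so the usual dynamic program over the bags applies.
\end{proof}

\subsection{Techniques}

Following Baker \cite{Baker94}, we cover the dual graph by overlapping bands of bounded width. The algorithm then has three steps.
\begin{enumerate}
\item For each band, find a collection of integral potentials of small average cost, so that the means of neighboring collections almost agree on the overlap.
\item In each band, find the cheapest integral potential within a constant distance of the mean.
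\item Glue these potentials into one circulation.
\end{enumerate}

The second step needs a proximity theorem. The classical ones for integer programs \cite{CGST86,HS90} assume a linear or separable convex objective, and their distance bounds grow with the dimension. Our objective is not convex, and we need a constant bound. In Section~\ref{sec:prox} we show that distance $O(\eps^{-2})$ suffices if we accept a factor $1+\eps$ in the cost. The basic operation combines two potentials by following them in alternate stripes. It is a randomized discrete form of lamination, a construction from the calculus of variations \cite{Mueller99}.

The first step solves a relaxation approximately. We do it by local search, with the usual quadratic penalty for disagreement. The same striping operation shows that a local optimum is nearly as cheap as an optimal tour. Each move changes the values by a bounded amount, and this keeps $\eps$ out of the exponent of $m$. See Section~\ref{sec:search}.

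In the third step we interpolate linearly across each overlap. Blending solutions over several Baker layers is also used for constraint problems with a fixed finite domain \cite{MWZ21}. In our setting the interpolation adds a small error to the flows, and even a small error can violate a one-way constraint. We absorb the errors by scaling the whole circulation up slightly. This is possible because a tour pays for every edge. See Section~\ref{sec:glue}.

\section{A proximity theorem}\label{sec:prox}

In this section $S\subseteq F$ is arbitrary and $L\ge2$ is an integer. The mean of two potentials can be much more expensive than either of them, because the flows $1$ and $-1$ average to $0$. We show that this loss can be almost avoided by moving a bounded distance away from the mean.

\subsection{Mixing Two Potentials}

\begin{lemma}\label{lem:mix}
Let $h_0,h_1$ be integral potentials on $S$, let $s\ge2$ be an integer, and let $\bar h=(1-\frac1s)h_0+\frac1sh_1$. There is a random integral potential $h$ on $S$ with the following properties.
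\begin{enumerate}
\item[(i)] $\Ex h=\bar h$. In every outcome $\|h-\bar h\|_\infty\le L$, and $h(u)$ lies between $h_0(u)$ and $h_1(u)$ for all $u\in S$.
\item[(ii)] $\displaystyle \Ex\, c_S(h)\le\Bigl(1-\frac1s\Bigr)c_S(h_0)+\frac1s\,c_S(h_1)+\frac{c_S(h_0)+c_S(h_1)}{sL}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\tau\in\{0,\dots,sL-1\}$ uniformly. Call an integer $j$ \emph{marked} if $(j+\tau)\bmod sL<L$. Thus runs of $L$ marked integers alternate with runs of $(s-1)L$ unmarked ones. Define $\psi:\Z\to\Z$ by $\psi(0)=0$ and
\[
\psi(j+1)-\psi(j)=\begin{cases}1&\text{if $j$ is marked,}\\0&\text{otherwise.}\end{cases}
\]
Then $\psi(d)$ lies between $0$ and $d$ and has mean $d/s$. The function $\psi(d)-d/s$ has period $sL$, and both of its terms lie in $[0,L]$ for $0\le d\le sL$. So its absolute value is at most $L$. It follows that (i) holds for
\[
h(u)=h_0(u)+\psi\bigl(h_1(u)-h_0(u)\bigr).
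\]

We prove (ii) one edge at a time. Let $e$ lie in $S$, and let $a$, $b$ and $X$ be its flows under $h_0$, $h_1$ and $h$. The values of $h_1-h_0$ on $\ell_e$ and $r_e$ differ by $b-a$. Hence
\[
X=a+\operatorname{sgn}(b-a)\,M,
\]
where $M$ counts the marked integers in a fixed window of $|b-a|$ consecutive integers. In particular, $X$ is an integer between $a$ and $b$ with mean $(1-\frac1s)a+\frac1sb$. There is nothing to prove if $a=b$. Otherwise let $\lambda$ be the affine function that agrees with $c_e$ at $a$ and $b$, so that
\[
\Ex\,\lambda(X)=\Bigl(1-\frac1s\Bigr)c_e(a)+\frac1s\,c_e(b).
\]

The convex function $\max\{p_et,-q_et\}$ is at most $c_e(t)$, with equality at nonzero integers. Therefore $c_e(X)\le\lambda(X)$ unless $X=0$ and $ab<0$. So assume $ab<0$. Then
\[
\lambda(0)=(p_e+q_e)\frac{|a||b|}{|a|+|b|}.
\]
This is at least $c_e(0)=p_e+q_e$ if $|a|,|b|\ge2$, and it is always at least $(p_e+q_e)/2$.

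We are left with the case that $|a|=1$ or $|b|=1$. The window has at least two elements. If $|a|=1$, then $X=0$ means that exactly one of them is marked. All runs have length at least two. So either the first element of the window ends a marked run, or the last element begins one. Each of these events determines $\tau$, and hence $\Pr[X=0]\le2/(sL)$. If $|b|=1$, the same argument applies to the unmarked integers. In both cases
\[
\Ex\bigl[c_e(X)-\lambda(X)\bigr]\le\frac{2}{sL}\cdot\frac{p_e+q_e}{2}\le\frac{c_e(a)+c_e(b)}{sL},
\]
where the last step uses $ab<0$. Summing over the edges gives (ii).
\end{proof}

\subsection{Mixing Many Potentials}

To mix many potentials we apply Lemma~\ref{lem:mix} along a binary tree. The worst-case deviations add up over the levels of the tree, but their variances have a bounded sum. We then cut off the few values that have moved too far.

\begin{theorem}\label{thm:prox}
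Let $h_1,\dots,h_T$ be integral potentials on $S$, where $T$ is a power of two. Let $\bar h=\frac1T\sum_jh_j$ and $\bar c=\frac1T\sum_jc_S(h_j)$. There is an integral potential $h$ on $S$ with
\[
\|h-\bar h\|_\infty\le31L^2\qquad\text{and}\qquad c_S(h)\le(1+3/L)\,\bar c.
\]
\end{theorem}

\begin{proof}
Place $h_1,\dots,h_T$ at the leaves of a complete binary tree whose root has depth $0$. Work from the leaves upward. At a node of depth $i$, mix the potentials of its two children by Lemma~\ref{lem:mix}, with $s=2$, with $L_i=(i+1)(i+2)L$ in place of $L$, and with fresh randomness. Let $X$ be the potential at the root.

By part (ii) of the lemma, the expected average cost at depth $i$ is at most $1+1/L_i$ times that at depth $i+1$. Since $\sum_{i\ge0}1/L_i=1/L$, we get
\[
\Ex\,c_S(X)\le e^{1/L}\,\bar c\le(1+2/L)\,\bar c.
\]

Fix $u\in S$, and let $A_i$ be the average value at $u$ of the $2^i$ potentials at depth $i$. It equals $X(u)$ at the root and $\bar h(u)$ at the leaves. Condition on all choices made at depths greater than $i$. By part (i), $A_i-A_{i+1}$ is then the average of $2^i$ independent variables of mean zero and absolute value at most $L_i$. So these differences are martingale differences, and in particular they are uncorrelated. This gives
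\[
\Ex\bigl(X(u)-\bar h(u)\bigr)^2\le L^2\sum_{i\ge0}\frac{(i+1)^2(i+2)^2}{2^i}=416L^2.
\]
Call $u$ \emph{far} if $|X(u)-\bar h(u)|>30L^2$. By Chebyshev's inequality, this has probability less than $1/(2L^2)$.

Let $\pi(t)$ be the point of $[-30L^2,30L^2]$ nearest to $t$, and put $Y(u)=\bar h(u)+\pi(X(u)-\bar h(u))$. The map $\pi$ is nondecreasing and $1$-Lipschitz. Hence the flow of an edge under $Y$ lies between its flows under $\bar h$ and under $X$. By Lemma~\ref{lem:cost}(a), its cost under $Y$ exceeds its cost under $X$ by at most its cost under $\bar h$, which is not random. There is no excess at all unless one of its two faces is far. Consequently
\[
\Ex\,c_S(Y)\le\Ex\,c_S(X)+c_S(\bar h)/L^2.
\]
Lemma~\ref{lem:cost}(b) and Jensen's inequality give $c_S(\bar h)\le2\bar c$. As $L\ge2$, some outcome has $c_S(Y)\le(1+3/L)\bar c$. Round this outcome by Lemma~\ref{lem:threshold}, which moves each value by less than $1$.
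\end{proof}

\section{The approximation scheme}

Set
\[
L=\lceil26/\eps\rceil\qquad\text{and}\qquad W=70L^3.
\]
Call a potential \emph{admissible} if its values lie in $\{-N,\dots,N\}$. Let $h^*$ be a cheapest admissible potential on $F$, and let $c^*=c_F(h^*)$. These two objects appear only in the analysis.

The algorithm starts from a rough solution. By linear programming, minimize $\sum_eg_e(z_e+h(\ell_e)-h(r_e))$ over $h\in[-N,N]^F$, and round the minimizer by Lemma~\ref{lem:threshold}. This gives an admissible potential $h^0$. By Lemma~\ref{lem:cost}(b), its cost $U=c_F(h^0)$ satisfies
\[
c^*\le U\le2c^*.
\]
If $U=0$, then $z+\nabla h^0$ gives an optimal tour. So we assume $U>0$.

\subsection{Bands}

For a \emph{shift} $\sigma\in\{0,\dots,L-1\}$ and $i\in\Z$, put $b_i=(\sigma+iL)W$. Define the \emph{bands} $S_i$ and the \emph{overlaps} $B_i$ by
\[
S_i=\{u\in F: b_{i-1}\le\rho(u)\le b_i+W\},\qquad
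B_i=\{u\in F: b_i\le\rho(u)\le b_i+W\}.
\]
Then $S_i\cap S_{i+1}=B_i$, and bands that are not consecutive are disjoint. We ignore empty bands, so at most $2f$ bands remain. The values of $\rho$ on the two sides of an edge differ by at most one. Hence every edge lies in one or two bands, and it lies in two exactly when it lies in an overlap.

Call a shift \emph{good} if
\[
\sum_ic_{S_i}(h^*)\le(1+2/L)\,c^*.
\]

\begin{lemma}\label{lem:shift}
Some shift is good.
\end{lemma}

\begin{proof}
The left side equals $c^*+\sum_ic_{B_i}(h^*)$. As $\sigma$ and $i$ vary, each interval $[jW,(j+1)W]$ with $j\in\Z$ defines an overlap exactly once. So each edge lies in at most two overlaps over all shifts, and the average of $\sum_ic_{B_i}(h^*)$ over the $L$ shifts is at most $2c^*/L$.
\end{proof}

\subsection{Making the Bands Agree on Average}\label{sec:search}

Fix a shift. Let $s=2N$, and let $T$ be the least power of two with $T\ge4fsL(L+1)^2$. For each band $S_i$ we keep $T$ admissible potentials $h_{i,1},\dots,h_{i,T}$ on $S_i$, with mean $\bar h_i$. At the start all of them are restrictions of $h^0$. The objective is $C+Q$, where
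\[
C=\frac1T\sum_{i,j}c_{S_i}(h_{i,j})
\qquad\text{and}\qquad
Q=U\sum_i\sum_{u\in B_i}\bigl(\bar h_i(u)-\bar h_{i+1}(u)\bigr)^2.
\]
A \emph{move} replaces one $h_{i,j}$ by an admissible potential at $\ell_\infty$ distance at most $L+1$ from it. We make moves as long as some move lowers $C+Q$ by more than
\[
\kappa=\frac{U}{4fTsL}.
\]

\begin{lemma}\label{lem:search}
The search takes $L^{O((\gamma+1)L^4)}$ times polynomial time. If the shift is good, then at the end $C\le(1+8/L)c^*$, and $|\bar h_i(u)-\bar h_{i+1}(u)|\le1$ for all $i$ and all $u\in B_i$.
\end{lemma}

\begin{proof}
Initially $Q=0$ and $C\le2U$. So there are at most $2U/\kappa=8fTsL$ moves, which is polynomial in $m$ and $L$. As a function of a single $h_{i,j}$, the penalty $Q$ is a sum of terms that each depend on one face. A band spans $O(L^4)$ layers. Thus Proposition~\ref{prop:dp}, with $R=2L+3$, finds the best move for each of the at most $2fT$ pairs $(i,j)$ within the stated time.

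Now let the shift be good, and consider the final state. For each pair $(i,j)$ define a random \emph{test move}: mix $h_0=h_{i,j}$ with $h_1=h^*|_{S_i}$ by Lemma~\ref{lem:mix}, with parameters $s$ and $L$. By part (i) of that lemma, the result is admissible and differs from $h_{i,j}$ by at most $L+2N/s=L+1$. So every outcome is a legal move. We apply each test move separately to the final state and add up the expected changes.

By part (ii), and because the shift is good, the expected changes of $C$ add up to at most
\begin{equation}\label{eq:C}
\frac1s\Bigl[\Bigl(1+\frac1L\Bigr)\Bigl(1+\frac2L\Bigr)c^*-\Bigl(1-\frac1L\Bigr)C\Bigr].
\end{equation}

Next fix $u\in B_i$ and put $\Delta=\bar h_i(u)-\bar h_{i+1}(u)$. If $h_{i,j}(u)$ changes by $d$, then $\Delta^2$ changes by $2\Delta d/T+d^2/T^2$. For the test move, $\Ex d=(h^*(u)-h_{i,j}(u))/s$ and $|d|\le L+1$. The same holds for band $i+1$, with the sign of the linear term reversed. So the expected changes of $\Delta^2$ add up to at most
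\[
\frac{2\Delta}{s}\bigl(h^*(u)-\bar h_i(u)\bigr)-\frac{2\Delta}{s}\bigl(h^*(u)-\bar h_{i+1}(u)\bigr)+\frac{2(L+1)^2}{T}
=-\frac{2\Delta^2}{s}+\frac{2(L+1)^2}{T}.
\]
The overlaps are disjoint. By the choice of $T$ and $U\le2c^*$, the expected changes of $Q$ therefore add up to at most
\begin{equation}\label{eq:Q}
-\frac{2Q}{s}+\frac{2fU(L+1)^2}{T}\le-\frac{2Q}{s}+\frac{c^*}{sL}.
\end{equation}

No move lowers $C+Q$ by more than $\kappa$. Hence the total of all expected changes is at least $-2fT\kappa\ge-c^*/(sL)$. Comparing this with \eqref{eq:C} and \eqref{eq:Q} and multiplying by $s$, we obtain
\[
\Bigl(1-\frac1L\Bigr)C+2Q\le\Bigl[\Bigl(1+\frac1L\Bigr)\Bigl(1+\frac2L\Bigr)+\frac2L\Bigr]c^*\le\Bigl(1+\frac6L\Bigr)c^*.
\]
Since $L\ge8$, this gives $C\le(1+8/L)c^*$ and $Q\le c^*\le U$. The bound on $Q$ forces $|\Delta|\le1$ at every face of every overlap.
\end{proof}

\subsection{Gluing the Bands}\label{sec:glue}

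Suppose we have one integral potential $h_i$ on each band $S_i$. We combine them into a potential $H$ on $F$. If $u$ belongs only to $S_i$, put $H(u)=h_i(u)$. If $u\in B_i$, put
\[
H(u)=(1-\varphi(u))\,h_i(u)+\varphi(u)\,h_{i+1}(u),\qquad\text{where }\varphi(u)=\frac{\rho(u)-b_i}{W}\in[0,1].
\]
The \emph{glued circulation} is
\[
y=(1+1/L)(z+\nabla H).
\]

\begin{lemma}\label{lem:glue}
If $|h_i(u)-h_{i+1}(u)|\le63L^2$ for all $i$ and all $u\in B_i$, then
\[
c(y)\le(1+2/L)\sum_ic_{S_i}(h_i).
\]
\end{lemma}

\begin{proof}
We have $H=h_i$ on all faces with $b_{i-1}+W\le\rho\le b_i$, including those at the two ends of this range. An edge $e$ that lies in no overlap has both faces in one such range. Then $y_e=(1+1/L)a$, where $a$ is its flow under $h_i$. Lemma~\ref{lem:cost}(c) gives $c_e(y_e)\le(1+2/L)c_e(a)$.

Now let $e$ lie in $B_i$, with flows $a$ and $b$ under $h_i$ and $h_{i+1}$. Its flow under $H$ is
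\[
(1-\varphi(\ell_e))\,a+\varphi(\ell_e)\,b+\bigl(\varphi(\ell_e)-\varphi(r_e)\bigr)\bigl(h_{i+1}(r_e)-h_i(r_e)\bigr).
\]
Let $\eta$ be $1+1/L$ times the last term. Since $L\ge9$,
\[
|\eta|\le\Bigl(1+\frac1L\Bigr)\frac{63L^2}{W}\le\frac1L.
\]
The value $y_e$ lies between $(1+1/L)a+\eta$ and $(1+1/L)b+\eta$. By parts (a) and (c) of Lemma~\ref{lem:cost},
\[
c_e(y_e)\le(1+2/L)\bigl(c_e(a)+c_e(b)\bigr).
\]
The edge lies in both $S_i$ and $S_{i+1}$, so both $c_e(a)$ and $c_e(b)$ occur in $\sum_ic_{S_i}(h_i)$. Summing over all edges completes the proof.
\end{proof}

\subsection{The Complete Algorithm}\label{sec:together}

Figure~\ref{fig:algo} shows the algorithm. The random mixing is used only in the analysis.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.92\textwidth}
\begin{tabbing}
\quad\=\qquad\=\qquad\=\qquad\=\kill
\underline{$\textsc{Postman}(G,p,q,\eps)$:}\\
\>for each circulation $z$ listed by Lemma~\ref{lem:offset}\\
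\>\>compute $h^0$ and $U$; if $U=0$, return a tour for $z+\nabla h^0$\\
\>\>for each shift $\sigma\in\{0,\dots,L-1\}$\\
\>\>\>run the search of Section~\ref{sec:search} to get the means $\bar h_i$\\
\>\>\>for each band $S_i$\\
\>\>\>\>$h_i\gets$ a cheapest integral potential on $S_i$ with $\|h_i-\bar h_i\|_\infty\le31L^2$\\
\>\>\>$y\gets$ the glued circulation of the $h_i$\\
\>\>\>build a tour of cost at most $c(y)$ by Lemma~\ref{lem:circ}\\
\>return the cheapest tour built
\end{tabbing}
\end{minipage}}
\caption{The approximation scheme. For a planar graph the outer loop runs once, with $z=0$.}
\label{fig:algo}
\end{figure}

\begin{theorem}\label{thm:main}
For WPP and MPP on planar graphs, a tour of cost at most $(1+\eps)\OPT$ can be found deterministically in time
\[
2^{O(\eps^{-4}\log(2/\eps))}\,|I|^{O(1)},
\]
where $|I|$ is the size of the input with costs in binary. For graphs embedded in the orientable surface of genus $\gamma$, the same holds with time $2^{O((\gamma+1)\eps^{-4}\log(2/\eps))}\,m^{O(\gamma)}\,|I|^{O(1)}$.
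\end{theorem}

\begin{proof}
It is enough to treat WPP. In every iteration $y$ is a circulation, so a tour is built. The search runs within the stated time by Lemma~\ref{lem:search}. Each $h_i$ is found by Proposition~\ref{prop:dp} with $w=O(L^4)$ and $R=O(L^2)$. The entries of $y$ are bounded by a polynomial in $m$ and $L$, so the tour is also built within the stated time.

By Lemmas~\ref{lem:circ} and~\ref{lem:offset}, some listed $z$ has $c^*=\OPT$. Consider this $z$ and a good shift, which exists by Lemma~\ref{lem:shift}. Apply Theorem~\ref{thm:prox} to $h_{i,1},\dots,h_{i,T}$ in each band. Together with Lemma~\ref{lem:search}, it gives
\[
\sum_ic_{S_i}(h_i)\le(1+3/L)\,C\le(1+3/L)(1+8/L)\,\OPT.
\]
On $B_i$ we have $|h_i-h_{i+1}|\le31L^2+1+31L^2\le63L^2$, so Lemma~\ref{lem:glue} applies. The tour built in this iteration costs at most
\[
(1+2/L)(1+3/L)(1+8/L)\,\OPT\le e^{13/L}\,\OPT\le(1+26/L)\,\OPT\le(1+\eps)\,\OPT.\qedhere
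\]
\end{proof}

\section{Hardness with two odd vertices}

The degree of a vertex in a mixed graph counts all incident edges and arcs. MPP is polynomial when all degrees are even \cite{EJ73}. We show that one additional edge makes it hard, even in the plane.

\begin{theorem}\label{thm:hard}
MPP is NP-hard on planar mixed graphs with unit costs and exactly two vertices of odd degree.
\end{theorem}

\begin{proof}
Let $w_1,\dots,w_n$ be positive integers, written in unary, with sum $k\beta$. Deciding whether they can be split into $k$ groups of sum $\beta$ is NP-hard, since this includes \textsc{3-Partition} \cite{GJ79}.

\emph{Construction.} Draw $2k$ horizontal lines, numbered from top to bottom. Above them, place vertices $u_0,\dots,u_{n+k}$ from left to right. We join $u_{i-1}$ to $u_i$ by paths called the \emph{branches} of stage $i$. A branch of \emph{type} $j$ and \emph{width} $w$ descends from $u_{i-1}$ to line $2j-1$, makes $2w$ zigzag steps to the right between lines $2j-1$ and $2j$, and then ascends from line $2j-1$ to $u_i$. It has a vertex wherever it meets a line. Its descending and ascending parts consist of arcs directed from $u_{i-1}$ toward $u_i$.
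\begin{itemize}
\item Stage $i\le n$ has one branch of each type $1,\dots,k$. They have width $w_i$, and all their zigzag arcs point down.
\item Stage $n+j$ has a single branch, of type $j$ and width $\beta$. All its zigzag arcs point up.
\end{itemize}
Draw each stage in its own vertical strip, with each branch passing around those of smaller type. Then the branches are internally disjoint. Subdivide their first arcs so that they all have the same number $d$ of arcs. All these arcs cost $1$. Put $\Lambda=(n+k)d$.

Next add the following \emph{heavy} arcs and edges, each of cost $\Lambda+1$: a reversed copy of every branch arc, $2\beta$ parallel undirected edges between every two consecutive vertices of each line, and one undirected edge $u_0u_{n+k}$ drawn above everything else. The graph is planar and strongly connected. Only $u_0$ and $u_{n+k}$ have odd degree. Let $\Gamma$ be the sum of all costs. We claim that a tour of cost at most $\Gamma+\Lambda$ exists if and only if the numbers can be split as required.

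A \emph{route} consists of one branch from each stage. It puts $w_i$ into group $j$ if its branch in stage $i$ has type $j$. The \emph{excess} of a vertex is its in-degree minus its out-degree in the route. A branch of type $j$ and width $w$ whose zigzag arcs point down creates excess $2$ at $w$ vertices of line $2j$, and excess $-2$ at $w$ vertices of line $2j-1$. If they point up, the signs are reversed. The excess is $-1$ at $u_0$, it is $1$ at $u_{n+k}$, and it is $0$ everywhere else. So the excesses sum to zero on every line if and only if every group has sum $\beta$.

\emph{From a tour to a partition.} Take a tour of cost at most $\Gamma+\Lambda$, and discard one traversal of every edge and arc. The remaining traversals cost at most $\Lambda$, so they use only branch arcs. They have odd degree exactly at $u_0$ and $u_{n+k}$. Ignoring directions, they therefore contain a path between these two vertices. Such a path is a route and already costs $\Lambda$, so the remaining traversals form exactly one route. No undirected edge leaves the vertex set of a line, and the discarded arc traversals cancel in opposite pairs. The tour enters this vertex set as often as it leaves it. Hence the excesses on each line sum to zero.

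\emph{From a partition to a tour.} Take the route of a valid partition. Use its arcs twice and all other arcs once, and direct the edge $u_0u_{n+k}$ toward $u_0$. On each line the excesses are even and sum to zero, and the positive ones add up to $2\beta$. To balance them, we need a net flow between consecutive vertices of the line that is even and at most $2\beta$ in absolute value. Orienting the $2\beta$ parallel edges suitably provides it. The result is a connected balanced digraph of cost $\Gamma+\Lambda$, which proves the claim.

Finally, replace each heavy edge or arc by a path of $\Lambda+1$ edges or arcs of unit cost. A circulation carries the same flow along the whole path, so the optimum does not change. The new vertices have degree two, and the graph has polynomial size.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} determines the kind of approximation that is possible for the planar problems. They are NP-hard with unit costs, so they have no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$. By Theorem~\ref{thm:hard}, this remains true with two vertices of odd degree.

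We made no attempt to optimize the running time, and the algorithm is far from practical. The band width $O(L^4)$ has three sources: a factor $L^2$ from the proximity bound, a factor $L$ to make the interpolation error small, and a factor $L$ from the shifting. A proximity bound of $O(L)$ would lower the exponent to $O(\eps^{-3}\log(2/\eps))$. The polynomial factor comes mostly from the many small moves in Section~\ref{sec:search}, and a scaling method might reduce it.

Two extensions remain open.
\begin{enumerate}
\item The proof writes circulations as differences of face potentials, and this needs an orientable embedding. We do not know whether a scheme exists on nonorientable surfaces, or more generally on graphs that exclude a fixed minor.
\item In the rural postman problem only some edges must be traversed. An optional edge with no flow costs nothing, so Lemma~\ref{lem:cost}(c) fails for it, and connectivity has to be enforced separately.
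\end{enumerate}

\end{document}
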